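# A short proof of space-time chaos in the complex Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev and Zelik proved that the attractor of the quintic complex Ginzburg–Landau equation with broken phase symmetry has positive space-time entropy for an open set of parameters. We give a short, self-contained proof. A pair of pulses is tuned to oscillate and to cross a resonance twice per period. The two resulting kicks control both neutral variables of the pair, its position and its clock. The problem then reduces to a lattice of standard maps with a large parameter. The proof works for every dispersion coefficient $\beta>0$.

## 1. Introduction

Consider, for $x\in\mathbb R$,
$$u_t=(1+i\beta)u_{xx}-(1+i\delta)u+(i+\rho)|u|^2u-(\varepsilon_1+i\varepsilon_2)|u|^4u+\mu. \tag{1}$$
For $\varepsilon_1>0$ this equation has a locally compact global attractor $\mathcal A$ in the uniformly local space $L^2_b(\mathbb R)$; the Appendix recalls the standard proof. The attractor is filled by the set $\mathcal K$ of bounded solutions defined on all of $\mathbb R^2$. Its space-time entropy is
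$$h_{s\text{-}t}(\mathcal A)=\lim_{\epsilon\to0}\ \limsup_{T,R\to\infty}\frac{\log \mathcal N_\epsilon(T,R)}{4TR},$$
where $\mathcal N_\epsilon(T,R)$ is the least number of $\epsilon$-balls in $L^\infty([-T,T]\times[-R,R])$ that cover the restrictions of $\mathcal K$.

**Theorem.** *There is a nonempty open set $\mathcal O$ of parameters $(\beta,\delta,\rho,\varepsilon_1,\varepsilon_2,\mu)$ for which (1) has a global attractor with $h_{s\text{-}t}(\mathcal A)>0$. The set $\mathcal O$ contains a continuous curve parametrized by $\beta\in(0,\infty)$. It accumulates at $(\beta,\beta,1/\beta,0,0,0)$ for every $\beta>0$, so $\mu$ can be arbitrarily small.*

**Previous work.** Bunimovich and Sinai [4] established space-time chaos in coupled map lattices. Collet and Eckmann [5] studied entropy per unit volume for parabolic equations. Mielke and Zelik [9, 14] constructed space-time chaos in equations with explicit dependence on $t$ and $x$.

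The existence of an open set of parameters for (1), with $\beta$ large, is the main theorem of Turaev and Zelik [13]. Theirs is the only earlier proof I know. It uses the multi-pulse reduction of the memoir [14] and spectral theory near the nonlinear Schrödinger limit. It finds chaos through a triple-zero bifurcation and Shilnikov loops [7]. It then develops normal hyperbolicity, asymptotic phase and shadowing for lattices of flows.

**What is new.** The proof below uses none of those results, and it removes the restriction to large $\beta$.

- Chaos comes from an explicit standard map, obtained by stationary phase (§3).
- We control the clock of each chaotic oscillator as well as its position. The lattice stays synchronized, and one graph-transform lemma replaces the theory of lattices of flows (§2).
- We use a pulse whose spectral nondegeneracy follows from an energy identity (§4).
- We derive the pulse equations directly, by splitting the PDE into one equation per pulse. Only Lipschitz estimates are needed (§5).

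Our open set need not coincide with that of [13], and we do not reprove its general lattice theorems.

The train of chaotic pulse pairs, and the idea of using the chaos to stop their drift, come from [12, 13]. Oscillating pairs are studied in [10]. Kicks at resonance crossings are familiar from the work of Karney [8] and Neishtadt (see [2]). Lemma 1 combines the anti-integrable limit [1] with the disk argument used for blenders [3].

**Notation.** Finite products and spaces $\ell^\infty$ of sequences indexed by $\mathbb Z$ carry the supremum norm. A map of a single site acts on sequences site by site. We write
$$[f]=\sup\|f\|+\operatorname{Lip}f.$$
For scalar functions, $[fg]\le[f][g]$.

## 2. Coupled standard maps

Let $\alpha_n\ne0$ and $\mathbf b_n\in\mathbb R^2$ be 2-periodic in $n$, with $\mathbf b_0,\mathbf b_1$ linearly independent. Write $s=s^0\mathbf b_0+s^1\mathbf b_1$ and $|s|=\max|s^n|$, reading upper indices modulo 2. For arbitrary $g_n\in\mathbb R$, define maps of $\mathbb R^4$ by
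$$F_n(\vartheta,I,s)=(\vartheta+\alpha_n\hat I,\ \hat I,\ s+\hat I\,\mathbf b_n),\qquad \hat I=I+K_n\sin(\vartheta-g_n). \tag{2}$$
Put $M=2+3\max|\alpha_n|^{-1}$ and $\mathcal B=\{(\vartheta,I,s):|I|,|s|\le21M\}$.

**Lemma 1.** *There is $K_*$, depending only on $\alpha_0,\alpha_1$, with the following property. Suppose $K_n\ge K_*$, and let $\mathbf F_n:\ell^\infty(\mathcal B)\to\ell^\infty(\mathbb R^4)$ satisfy $[\mathbf F_n-F_n]\le1$. For any signs $\sigma_{j,n}$ and any finite range of times $n$, there is an orbit $z(n+1)=\mathbf F_n(z(n))$ in $\ell^\infty(\mathcal B)$ with*
$$\sigma_{j,n}\,s^n_j(n+1)\ge1\qquad\text{for all }j\in\mathbb Z.$$

*Proof.* An *$n$-disk* is the graph of an $M$-Lipschitz map $\vartheta\mapsto(I,s)$ over a closed unit ball of $\ell^\infty$, whose centre has entries $\vartheta^*_j\in g_n+2\pi\mathbb Z$, and on which
$$|I|\le21M,\qquad |s^n|\le11M,\qquad |s^{n+1}|\le10M.$$
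The zero map gives an example. We show that the image of any $n$-disk contains an $(n+1)$-disk on which $\sigma_{j,n}s^n_j\ge1$. The lemma follows by iterating and pulling back a point of the last disk.

Since $7M>2\pi/|\alpha_n|$, we can choose $\bar\vartheta^*_j\in g_{n+1}+2\pi\mathbb Z$ so that $I^*=(\bar\vartheta^*-\vartheta^*)/\alpha_n$ satisfies
$$2M\le\sigma_{j,n}\big(s^n_j(\vartheta^*)+I_j^*\big)\le9M.$$
Then $|I^*|\le20M$. Let $\mathcal E(\vartheta)$ be the first component of $\mathbf F_n-F_n$ on the disk, and let $|\bar\vartheta-\bar\vartheta^*|\le1$. The point over $\vartheta$ is mapped to a point $(\bar\vartheta,\bar I,\bar s)$ over $\bar\vartheta$ if
$$\vartheta=\vartheta^*+\arcsin\frac{\hat I-I(\vartheta)}{K_n},\qquad\text{where }\ \hat I=\frac{\bar\vartheta-\vartheta-\mathcal E(\vartheta)}{\alpha_n}.$$
Here $|\hat I-I^*|\le3/|\alpha_n|\le M-2$. The numerator $\hat I-I$ is therefore bounded and Lipschitz in $(\vartheta,\bar\vartheta)$, with constants depending only on $M$. For large $K_*$, the contraction principle gives a solution $\vartheta(\bar\vartheta)$ with $[\vartheta-\vartheta^*]=O(1/K_*)$.

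It follows that $(\bar I,\bar s)$ has Lipschitz constant at most $|\alpha_n|^{-1}+O(1/K_*)\le M$ in $\bar\vartheta$. Also $|s(\vartheta)-s(\vartheta^*)|\le1$. Hence
$$|\bar I|\le21M,\qquad M\le\sigma_{j,n}\bar s^{\,n}_j\le10M,\qquad|\bar s^{\,n+1}|\le10M+2\le11M.\qquad\square$$

## 3. An oscillator with two kicks per period

A pulse pair will be governed by the following system for $Z=(r,v,p)$ and $\Psi$, with time $\tau$:
$$r'=e^{-r}v,\qquad v'=-re^{-r}+\frac K{\sqrt k}\cos\Psi,\qquad p'=e^{-r}-c_*,\qquad\Psi'=k(e^{-r}v-1). \tag{3}$$
For $K=0$, write the first three equations as $Z'=\mathcal V(Z)$. The point $v+ir$ then rotates with angular velocity $e^{-r}$. Thus $E=(r^2+v^2)/2$ is conserved, and the period
$$P(E)=\int_0^{2\pi}\cosh(\sqrt{2E}\sin\theta)\,d\theta$$
satisfies $\partial_EP>0$. Set $P=P(1/2)$ and $c_*=2\pi/P$. The solution $Z_0=(r_0,v_0,p_0)$ of $Z'=\mathcal V(Z)$ with $Z_0(0)=(1,0,0)$ is $P$-periodic. Put $C_0=1+\max|Z_0|$.

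**Proposition 2.** *There are $K,k_0>0$ and a linear form $\mathfrak l$ on $\mathbb R^3$ such that the following holds for each $k\ge k_0$. Consider a vector field on $\{\sup_j|Z_j|\le C_0\}\subset\ell^\infty(\mathbb R^4)$ that is sufficiently $[\,\cdot\,]$-close to (3). For every $\sigma\in\{\pm1\}^{\mathbb Z^2}$ and $n_1\in\mathbb N$, it has a trajectory on $|\tau|\le n_1P$ with*
$$\sigma_{j,n}\,\mathfrak l\big(Z_j(nP)-Z_0(0)\big)\ge1/k\qquad(j\in\mathbb Z,\ |n|\le n_1). \tag{4}$$
*The required closeness is locally uniform in $k$ and independent of $\sigma$ and $n_1$.*

*Proof.* **Resonances.** These are the times when $r_0'=1$, and they require $v_0>0$. On that half of the orbit,
$$\log r_0'=\tfrac12\log(1-r_0^2)-r_0.$$
The right side is strictly concave in $r_0$, tends to $-\infty$ at $\pm1$, and has a simple zero at $0$. So there are exactly two resonances per period, and $r_0''\ne0$ at both. Number them $\tau_n$, with $0<\tau_0<\tau_1<P$. Choose times $t_n\in(\tau_{n-1},\tau_n)$ with $t_0=0$ and $t_{n+2}=t_n+P$.

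**Between resonances.** For $E$ near $1/2$, consider the corresponding arc of $Z'=\mathcal V(Z)$ from the level $r=r_0(\tau_n)$ to the level $r=r_0(\tau_{n+1})$. Let $T_n(E)$ be its duration and $A_n(E)$ the angle swept by $v+ir$. Along it, $p$ increases by $A_n-c_*T_n$. At $E=1/2$, put
$$\alpha_n=\partial_ET_n,\qquad\mathbf b_n=\partial_E(T_n,\ A_n-c_*T_n).$$
We have
$$T_0=\int_{r_0(\tau_0)}^{r_0(\tau_1)}\frac{e^r\,dr}{\sqrt{2E-r^2}},\qquad A_0=\int_{r_0(\tau_0)}^{r_0(\tau_1)}\frac{dr}{\sqrt{2E-r^2}},$$
as well as $T_0+T_1=P(E)$ and $A_0+A_1=2\pi$. Hence
$$\alpha_0<0<\alpha_1,\qquad\det(\mathbf b_0,\mathbf b_1)=-\partial_EA_0\,\partial_EP\ne0.$$

Let $y$ solve the variational equation $y'=D\mathcal V(Z_0)y$. With $\mathbf e_v,\mathbf e_p$ the coordinate vectors, write
$$y(\tau_n)=\frac{I}{v_0(\tau_n)}\mathbf e_v-d_1Z_0'(\tau_n)+d_2\mathbf e_p,\qquad s=(d_1,d_2). \tag{5}$$
Here $I$, $d_1$ and $d_2$ are the variations of the energy, of the arrival time at the level $r_0(\tau_n)$, and of $p$ on arrival. Passage from $\tau_n$ to $\tau_{n+1}$ therefore acts by $(I,s)\mapsto(I,s+I\mathbf b_n)$.

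**The kick.** System (3) conserves $\psi=\Psi-k(r-\tau)$. For $y=k(Z-Z_0)$, on $[t_n,t_{n+1}]$, it becomes
$$y'=\mathcal V_k(\tau,y)+K\operatorname{Re}\big(H_k'\,e^{i(y_1+\psi)}\big)\mathbf e_v,$$
where
$$\mathcal V_k=k\big(\mathcal V(Z_0+y/k)-\mathcal V(Z_0)\big),\qquad H_k(\tau)=\sqrt k\int_{t_n}^\tau e^{ik(r_0(t)-t)}dt.$$
As $k\to\infty$, $\mathcal V_k\to D\mathcal V(Z_0)y$ locally uniformly with all $y$-derivatives.

The phase in $H_k$ has just one critical point, $\tau_n$, and it is nondegenerate. By van der Corput's lemma and stationary phase [11, Ch. VIII], $H_k$ is uniformly bounded and
$$H_k(\tau)-C_{n,k}\mathbf 1_{\tau>\tau_n}\to0\quad(\tau\ne\tau_n),\qquad|C_{n,k}|=\sqrt{2\pi/|r_0''(\tau_n)|}.$$
This is uniform in $n$, since a shift by $P$ only multiplies $H_k$ by a constant of modulus one.

Substitute $\tilde y=y-K\operatorname{Re}(H_ke^{i(y_1+\psi)})\mathbf e_v$. This leaves $y_1$ unchanged, so it is explicitly invertible, and it removes $H_k'$:
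$$\tilde y'=\mathcal V_k(\tau,y)-K\operatorname{Re}\big(iH_ke^{i(y_1+\psi)}\big)\,\mathcal V_{k,1}(\tau,y)\,\mathbf e_v.$$
Apply Gronwall's inequality to this equation and its variational equation. Replacing $H_k$ by the step function, and $\mathcal V_k$ by its limit, changes the map $(y(t_n),\psi)\mapsto y(t_{n+1})$ by $o(1)$ in $C^1$. This holds uniformly for bounded $y(t_n)$ and all $\psi$.

After this replacement, $y$ solves $y'=D\mathcal V(Z_0)y$ except for a jump $K\operatorname{Re}(C_{n,k}e^{i(y_1+\psi)})\mathbf e_v$ at $\tau_n$.

**Conclusion.** Define affine coordinates on $(Z,\Psi)$-space at time $t_n$ as follows. Transport $y(t_n)$ to $\tau_n$ by $y'=D\mathcal V(Z_0)y$, read off $(I,s)$ from (5), and put $\vartheta=d_1-\psi$. The linear parts of these charts are 2-periodic in $n$.

Since $r_0'(\tau_n)=1$, we have $y_1+\psi=-\vartheta$ at the jump. The jump followed by the passage to $\tau_{n+1}$ is thus exactly (2), with $K_n=Kv_0(\tau_n)|C_{n,k}|$ and some phases $g_n$.

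Fix $K$ so that $K_n\ge K_*$; this does not involve $k$. For all large $k$, the map of (3) from $t_n$ to $t_{n+1}$ is within $1/2$ of $F_n$ in $[\,\cdot\,]$ on $\mathcal B$. The corresponding solutions stay within $O(1/k)$ of $Z_0$.

For fixed $k$, Gronwall's inequality shows that a sufficiently $[\,\cdot\,]$-small perturbation of the lattice field changes these maps by at most $1/2$ in $[\,\cdot\,]$. Now apply Lemma 1, with the sign $\sigma_{j,n}$ at step $2n-1$. At time $t_{2n}=nP$, the coordinate $s^1$ is a fixed linear form in $k(Z-Z_0(0))$. This gives (4). $\square$

## 4. The pulse

Put $\gamma=1+i\beta$ and $S=\operatorname{sech}x$. From now on, estimates are uniform for $\beta$ in compact subsets of $(0,\infty)$.

Function spaces are regarded as real, with $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and a star denotes the formal adjoint. Let $X_\kappa^m$ be the space of $C^m$ functions with $e^{\kappa|x|}f^{(n)}\to0$ at infinity for $n\le m$, with the weighted supremum norm.

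For small real $q,\omega,\eta$, set
$$\lambda=1-i\omega,\qquad N(u)=(2+i\eta)|u|^2u+10iq|u|^4u.$$

**Lemma 3.** *For small $(q,\omega)$ there are $\eta\in\mathbb R$ and $U,Y_1,Y_2\in X^2_{1/2}$, smooth in $(q,\omega)$, with $U,Y_2$ even and $Y_1$ odd, such that*
$$U''-\lambda^2U+N(U)=0,\qquad D^*Y_l=0,\qquad\text{where }D=\partial_x^2-\lambda^2+N'(U).$$
*At $\omega=0$ we have, up to $O(q^2)$,*
$$\eta=-8q,\quad U=S+iqS^3,\quad Y_1=-S'-\tfrac{iq}3(4-S^2)S',\quad Y_2=iS+q(9S^3-12S). \tag{6}$$

*Proof.* At $q=\omega=\eta=0$ and $U=S$, the operator $D_0=D_0^*$ acts on real and imaginary parts, respectively, as
$$D_+=\partial_x^2-1+6S^2,\qquad D_-=\partial_x^2-1+2S^2.$$
As a map $X^2_{1/2}\to X^0_{1/2}$ it is a compact perturbation of the isomorphism $\partial_x^2-1$, so it has index zero in each parity class. By the Wronskian, its odd kernel is spanned by $V_1^0=-S'$ and its even kernel by $V_2^0=iS$.

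Since $\langle iS^3,iS\rangle\ne0$, the implicit function theorem gives $(U,\eta)$, normalized by $\operatorname{Im}U(0)=q$. By symmetry, $V_1=-U'$ and $V_2=iU$ lie in $\ker D$.

In the parity class of $V_l^0$, the system
$$D^*Y_l=tV_l^0,\qquad\langle Y_l-V_l^0,V_l^0\rangle=0$$
is uniquely solvable for $(Y_l,t)$ at $q=\omega=0$, hence also nearby, with smooth dependence. Pairing with $V_l$ gives $t=0$.

It remains to check (6) to first order. The formulas for $\eta$ and $U$ follow from $D_-S^3=8S^3-10S^5$. They give
$$D^*f=D_0f+iq(B\bar f-Af)+O(q^2),\qquad A=30S^4-16S^2,\quad B=24S^4-8S^2.$$
The formulas for $Y_l$ now follow from
$$D_-\big(\tfrac13(4-S^2)S'\big)=(A-B)S',\qquad D_+(9S^3-12S)=-(A+B)S.$$
All three identities are consequences of $(S^m)''=m^2S^m-m(m+1)S^{m+2}$ and its derivative. $\square$

Since $U=(2\lambda)^{-1}e^{-\lambda|\cdot|}*N(U)$ and $N(U)\in X^0_{3/2}$, we have
$$U(x)=U_\infty e^{-\lambda|x|}+O(e^{-3|x|/2}), \tag{7}$$
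and this expansion may be differentiated once. Here $U_\infty\to2$ as $(q,\omega)\to0$.

Define
$$\mathfrak n_l=\langle V_l/\gamma,Y_l\rangle,\qquad\ell_l(f)=\langle f/\gamma,Y_l\rangle/\mathfrak n_l,\qquad\ell=(\ell_1,\ell_2).$$
At $q=\omega=0$ we have $\mathfrak n_l=\|V_l^0\|_2^2/(1+\beta^2)$, so $\mathfrak n_l>0$ for small $(q,\omega)$. Also $\ell_l(V_m)=\delta_{lm}$ by parity, and $\ell\circ\gamma D=0$.

The effect of a neighbour's tail is given by
$$\ell_l\big(\gamma N'(U)(ze^{\lambda x})\big)=\frac{\operatorname{Re}(zJ_l)}{\mathfrak n_l}\quad(z\in\mathbb C),\qquad J_l=\int e^{\lambda x}\,\overline{N'(U)^*Y_l}\,dx. \tag{8}$$
The $J_l$ are smooth in $(q,\omega)$, because $N'(U)^*Y_l$ is smooth with values in $X^0_{3/2}$. At $\omega=0$ this function equals $Y_l-Y_l''$. Apply $\int e^x(f-f'')=\lim_{x\to+\infty}e^x(f-f')$ to the Taylor coefficients in (6), using $S\sim-S'\sim2e^{-x}$. This gives
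$$J_1=4(1-\tfrac43iq)+O(q^2),\qquad iJ_2=4(1-12iq)+O(q^2).$$
Define $a,b>0$ and small angles $\theta_1,\theta_2$ by
$$ae^{-i\theta_1}=U_\infty J_1/\mathfrak n_1,\qquad be^{-i\theta_2}=iU_\infty J_2/\mathfrak n_2.$$
Then $a$ and $b$ have positive limits as $(q,\omega)\to0$, and
$$\Delta:=\theta_2-\theta_1=\tfrac{32}3q+O(q^2+|\omega|). \tag{9}$$

Fix $\kappa\in(0,1/2]$ with $\kappa^2(1+\beta^2)<1$. Put $X^m=X^m_\kappa$ and $X^m_\perp=X^m\cap\ker\ell$.

**Lemma 4.** *For small $(q,\omega)$, the operator $\gamma D$ on $X^0_\perp$ has no spectrum on the imaginary axis.*

*Proof.* First let $q=\omega=0$. The resolvent kernel of $\gamma(\partial_x^2-1)$ at $z=\gamma(\varsigma^2-1)$ is a multiple of $e^{-\varsigma|x|}$. It is bounded on $X^0$ when $\operatorname{Re}\varsigma>\kappa$. Since
$$\operatorname{Re}z\le(1+\beta^2)(\operatorname{Re}\varsigma)^2-1,$$
this covers the half-plane $\operatorname{Re}z>\kappa^2(1+\beta^2)-1$. The relatively compact perturbation $\gamma D_0$ has only isolated eigenvalues of finite multiplicity in that half-plane.

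Solutions of $w_t=\gamma D_0w$ satisfy
$$\frac d{dt}\langle D_0w,w\rangle=2\|D_0w\|_2^2.$$
So all periodic solutions are constant, and there is no nonzero imaginary eigenvalue. The eigenvalue $0$ has algebraic multiplicity two, because $\ell$ vanishes on the range and is injective on the kernel.

For small $(q,\omega)$, $\gamma D$ is a small bounded perturbation of the sectorial operator $\gamma D_0$. Its spectrum near the imaginary axis still has total multiplicity two, and $V_1,V_2$ account for it. $\square$

A sectorial operator without imaginary spectrum has an exponential dichotomy [6, §1.5]. Together with heat-kernel smoothing, this gives a Green function $\mathcal G$ with
$$\|\mathcal G(t)\|_{X^0_\perp\to X^1_\perp}\le C(1+|t|^{-1/2})e^{-|t|/C}, \tag{10}$$
uniformly for small $(q,\omega)$. For bounded Lipschitz $H:\mathbb R\to X^0_\perp$, the function $w=\mathcal G*H$ solves $w_t=\gamma Dw+H$.

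## 5. The motion of a train of pulses

Fix a small $q>0$ and let $\omega\to0^+$. Set
$$L=\frac{\pi/2+\theta_2}{\omega},\qquad h=e^{-L},\qquad\Lambda=2L+L^{3/4},\qquad x_{2j}=j\Lambda,\quad x_{2j+1}=j\Lambda+L.$$
Consider
$$u_t=\gamma\big(u_{xx}-\lambda^2u+N(u)\big)+cu_x+i\Omega u+\mu_0+Q(u). \tag{11}$$
Here $c,\Omega,\nu$ are real and $O(h)$, and $\mu_0=i\nu\gamma\mathfrak n_2/\int\bar Y_2$. The denominator is close to $-i\pi$, and this choice gives $\ell(\mu_0e^{-i\phi})=(0,\nu\sin\phi)$. The term $Q$ is any polynomial in $u,\bar u$ of degree at most five with coefficients of modulus at most $h^2$. It will provide the openness in the Theorem.

Let $\mathcal M$ be the set of sequences $m=(\xi_j,\phi_j)_{j\in\mathbb Z}$ with $|\xi_j-x_j|\le L^{2/3}$ and $(\phi_j)\in\ell^\infty$. Within a pair $(2j,2j+1)$, label the left pulse $-$ and the right pulse $+$. Put $R=\xi_+-\xi_-$ and $\Phi=\phi_+-\phi_-$.

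**Proposition 5.** *For small $\omega$ there is a vector field on $\mathcal M$ that differs by $O(hL^{-2})$ in $[\,\cdot\,]$ from the uncoupled pair equations*
$$\begin{aligned}\dot\xi_\pm&=\mp ae^{-R}\cos(\omega R-\theta_1\mp\Phi)-c,\\ \dot\phi_\pm&=be^{-R}\sin(\omega R-\theta_2\mp\Phi)+\Omega+\nu\sin\phi_\pm,\end{aligned} \tag{12}$$
*and each of whose trajectories in $\mathcal M$ gives a solution of (11) with*
$$\sup_x\Big|u-\sum_je^{i\phi_j}U(x-\xi_j)\Big|\le h^{1/2}. \tag{13}$$

*Proof.* **Step 1: one equation per pulse.** Take a 1-Lipschitz partition of unity $\chi_j\ge0$, with $\chi_j=1$ for $|x-x_j|\le L/2-1$ and $\chi_j=0$ for $|x-x_j|\ge L/2+L^{3/4}$. The sum $u=\sum u_j$ solves (11) if
$$\partial_tu_j=\gamma\big(u_j''-\lambda^2u_j+N(u_j)\big)+cu_j'+i\Omega u_j+\chi_j\mathcal R,$$
$$\mathcal R=\gamma\Big(N(u)-\sum_nN(u_n)\Big)+\mu_0+Q(u).$$
Write $u_j=e^{i\phi_j}(U+w_j)(x-\xi_j)$ with $w_j\in X^1_\perp$, and put
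$$f_j(y)=e^{-i\phi_j}(\chi_j\mathcal R)(y+\xi_j),\qquad G_j=(\dot\xi_j+c,\ \dot\phi_j-\Omega).$$
The equation for $u_j$ becomes $\partial_tw_j=\gamma Dw_j+H_j$, where
$$H_j=f_j+\gamma\big(N(U+w_j)-N(U)-N'(U)w_j\big)-G_{j,1}(V_1-w_j')-G_{j,2}(V_2+iw_j).$$
The condition $\ell H_j=0$ is a $2\times2$ linear system for $G_j$ with matrix $\mathrm{Id}+O(\|w_j\|_{X^1})$. It defines $G$ and $H$ as functions of $(m,w)$. We must solve
$$\dot m=(-c,\Omega)+G(m,w),\qquad w_t=\gamma Dw+H(m,w). \tag{14}$$
Extend $G$ and $H$ beyond $\mathcal M$ by replacing each $\xi_j$ with the nearest point of its allowed interval.

**Step 2: estimates.** The symbol $\lesssim$ allows a factor $e^{o(L)}$. Let $\varrho=h^{1-2\kappa/3}$. Let $\mathcal W$ be the set of maps $m\mapsto W(m)\in\ell^\infty(X^1_\perp)$ with $[W]\le\varrho$; it is complete in the supremum norm. A superscript $W$ means that $w=W(m)$ has been substituted. Let $f^0$ be the value of $f$ for $w=0$ and $Q=0$.

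The function $f_j$ is supported in $|y|\le L/2+o(L)$. Fix such a $y$ and take $[\,\cdot\,]$ with respect to $m$. The two parts of $u_n(y+\xi_j)$ obey the following bounds, in the sense of $\lesssim$.

| | part containing $U$ | part containing $W$ |
|---|---|---|
| $n=j$ | $e^{-\lvert y\rvert}$ | $\varrho e^{-\kappa\lvert y\rvert}$ |
| sum over $n\ne j$ | $he^{\lvert y\rvert}$ | $\varrho h^\kappa e^{\kappa\lvert y\rvert}$ |

Indeed, a translation costs one derivative, which (7) and the $X^1$ norm control. On the support, each entry of the second row is $\lesssim$ the entry above it.

Every monomial of $N(u)-\sum N(u_n)$ has degree at least three and contains a factor with $n\ne j$. Those without $W$ therefore contribute $\lesssim he^{-|y|}$. Those with $W$ contribute $\lesssim\varrho h^\kappa e^{-\kappa|y|}$.

The weight $e^{\kappa|y|}$ is $\lesssim h^{-\kappa/2}$ on the support. So $\mu_0$ and $Q$ contribute $\lesssim h^{1-\kappa/2}$ and $\lesssim h^{2-\kappa/2}$ in $X^0$. Thus, as maps into $\ell^\infty(X^0)$,
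$$[f^0]\lesssim h^{1-\kappa/2},\qquad[f^W-f^0]\lesssim\varrho h^\kappa=h^{1+\kappa/3}.$$
The quadratic remainder in $H_j$ is $O(\varrho^2)$, and $\varrho^2\le h^{1+\kappa/3}$. Solving the $2\times2$ system gives
$$[G^W]+[H^W]=o(\varrho),\qquad[G^W-\ell f^0]\lesssim h^{1+\kappa/3}. \tag{15}$$
The same count, with one factor $W$ replaced by $W-\tilde W$, gives
$$\|G^W-G^{\tilde W}\|_\infty+\|H^W-H^{\tilde W}\|_\infty\le o(1)\,\|W-\tilde W\|_\infty. \tag{16}$$

**Step 3: an invariant graph.** Let $\varphi_W^t$ be the flow of $\dot m=(-c,\Omega)+G^W(m)$. By (15), (16) and Gronwall's inequality,
$$\operatorname{Lip}\varphi^t_W\le e^{o(1)|t|},\qquad\|\varphi^t_W-\varphi^t_{\tilde W}\|_\infty\le|t|e^{o(1)|t|}\|W-\tilde W\|_\infty.$$
Define, site by site,
$$(\mathcal TW)(m)=\int_{\mathbb R}\mathcal G(-t)\,H^W(\varphi_W^tm)\,dt.$$
By (10), (15) and (16), $[\mathcal TW]=o(\varrho)$, and $\mathcal T$ is a contraction of $\mathcal W$. Let $W$ be its fixed point.

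Along any trajectory of $\varphi_W$, the function $w(t)=W(m(t))$ equals $\mathcal G*H^W(m(\cdot))$, so (14) holds. While $m(t)\in\mathcal M$, the locally uniformly convergent sum $u=\sum u_j$ is a bounded distributional solution of (11), and hence a smooth one. Since $\varrho\le h^{2/3}$, (13) follows.

**Step 4: the leading term.** By (15) it remains to compute $\ell f_j^0$. We treat a left pulse; the right one follows by reflection. The following terms are negligible in $[\,\cdot\,]$.

- Monomials with at least two factors $n\ne j$ are $\lesssim h^2e^{|y|}\lesssim h^{3/2}$.
- Monomials with a single such factor, where $|n-j|\ge2$, are $\lesssim h^2$.
- Pulse $j-1$ is at distance $d\ge L+L^{3/4}-2L^{2/3}$. The terms linear in it are $O(e^{-d})=O(hL^{-2})$.

What remains of $f_j^0$ is
$$\chi_j(y+\xi_j)\Big(\gamma N'(U)\big(e^{i\Phi}U(y-R)\big)+\mu_0e^{-i\phi_j}\Big).$$
By (7), replacing $U(y-R)$ with $U_\infty e^{\lambda(y-R)}$ costs $\lesssim h^{3/2}$. Since $Y_l=O(e^{-|y|/2})$, then replacing $\chi_j$ with $1$ under $\ell$ costs $\lesssim h^{5/4}$. Formula (8) with $z=U_\infty e^{i\Phi-\lambda R}$ now gives (12). $\square$

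## 6. Proof of the Theorem

**Rescaling.** Put
$$k=\frac b{2a\sin\Delta},\qquad\zeta=\sqrt{2k\omega},\qquad\Gamma=2ah\zeta\sin\Delta=\frac{2bh\omega}\zeta=\frac{bh\zeta}k.$$
By (9), if $q>0$ is small enough, then $k$ has a finite limit greater than $k_0$ as $\omega\to0$. Fix such a $q$. With $K$ from Proposition 2, choose
$$c=ahc_*\cos\Delta,\qquad\Omega=-k\Gamma,\qquad\nu=-K\zeta\Gamma/\sqrt{2k}.$$
These are all $O(h)$.

For each pair, let $\bar\xi$ be the displacement of its midpoint from $(x_{2j}+x_{2j+1})/2$. Introduce
$$R=L+r,\qquad\Phi=-\frac\pi2+\zeta v,\qquad p=2\zeta\bar\xi\tan\Delta,\qquad\Psi=\frac{\phi_++\phi_-}2,\qquad\tau=\Gamma t.$$
Since $\omega L-\theta_2=\pi/2$, equations (12) become
$$\begin{aligned}
\dot r&=2ahe^{-r}\sin(\Delta+\omega r)\sin\zeta v,\\
\zeta\dot v&=-2bhe^{-r}\sin\omega r\,\cos\zeta v+2\nu\cos\Psi\sin(\Phi/2),\\
\dot{\bar\xi}&=ahe^{-r}\cos(\Delta+\omega r)\cos\zeta v-c,\\
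\dot\Psi&=bhe^{-r}\cos\omega r\,\sin\zeta v+\Omega+\nu\sin\Psi\cos(\Phi/2).
\end{aligned}$$
In the variables $(r,v,p,\Psi)$ and time $\tau$, this is system (3) up to $O(\zeta)$ in $C^1$ on $|Z|\le C_0$.

The number $\zeta$ is of order $L^{-1/2}$, so the region $\sup_j|Z_j|\le C_0$ lies inside $\mathcal M$. The rescaling multiplies the error in Proposition 5 by $O(\Gamma^{-1}\zeta^{-2})=O(L^{3/2}/h)$, so that error becomes $O(L^{-1/2})$. Hence Proposition 2 applies for all small $\omega$, uniformly in $Q$.

**Entropy.** Let $T_*=P/\Gamma$. For every array $\sigma$ and every $n_1$, Propositions 2 and 5 give a solution of (11) on $|t|\le n_1T_*$. These solutions are uniformly bounded.

Suppose two arrays differ at $(j,n)$. By (4), at time $nT_*$ one of the pulses in pair $j$ has values of $(\xi,e^{i\phi})$ that differ by at least $\zeta/C$ between the two solutions. Here $C$ is independent of $\omega$. We also have
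$$\|U-e^{i\phi}U(\cdot-\xi)\|_{C[-1,1]}\ge C^{-1}\min\big(1,\ |\xi|+|e^{i\phi}-1|\big).$$
Near $(\xi,\phi)=(0,0)$ this holds because $V_1,V_2$ are independent on $[-1,1]$. Elsewhere it holds because $U$ is uniformly close to $S$.

Near this pulse, the other pulses and the error (13) contribute $O(h^{1/2})=o(\zeta)$. Fix $\omega$ small. Then the two solutions differ by at least a constant $\epsilon_0>0$ somewhere on the segment
$$\{t=nT_*,\ |x-j\Lambda|\le\Lambda\}.$$

For each $\sigma$, let $n_1\to\infty$. By parabolic regularity, a subsequence converges locally uniformly to a bounded solution $u^\sigma$ on $\mathbb R^2$. The separation persists in the limit.

The functions $u^\sigma(t,x-ct)$ solve (11) without the term $cu_x$. This change of frame only shifts each row of segments. The window $[-T,T]\times[-R,R]$ contains $(1+o(1))\,4TR/(T_*\Lambda)$ shifted segments, and their signs can be chosen freely. The space-time entropy is therefore at least
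$$\frac{\log2}{T_*\Lambda}>0.$$

**Parameters.** For $Q=0$, the equation we have obtained is
$$u_t=\gamma u_{xx}-c_1u+c_3|u|^2u-c_5|u|^4u+\mu_0,$$
with $c_1=\gamma\lambda^2-i\Omega$, $c_3=\gamma(2+i\eta)$ and $c_5=-10iq\gamma$. For small $(q,\omega)$,
$$d:=\operatorname{Re}c_1>0,\qquad\operatorname{Im}c_3=2\beta+\eta>0,\qquad\operatorname{Re}c_5=10q\beta>0.$$
Substitute $u(t,x)=z\,\hat u(d\,t,\sqrt d\,x)$, where $|z|^2=d/\operatorname{Im}c_3$ and $\arg z=\arg\mu_0$. This preserves positivity of the entropy and gives (1) with
$$1+i\delta=\frac{c_1}d,\qquad i+\rho=\frac{c_3}{\operatorname{Im}c_3},\qquad\varepsilon_1+i\varepsilon_2=\frac{c_5|z|^4}d,\qquad\mu=\frac{|\mu_0|}{d|z|}.$$
In particular $\varepsilon_1>0$. The parameter vector is continuous in $(\beta,q,\omega)$ and tends to $(\beta,\beta,1/\beta,0,0,0)$ as $\omega\to0$ and then $q\to0$.

Every sufficiently small change of $(\delta,\rho,\varepsilon_1,\varepsilon_2,\mu)$ corresponds to an admissible $Q$, locally uniformly in $\beta$. So the entropy is positive on a full neighbourhood of each of these parameter vectors. Let $\mathcal O$ be the union of these neighbourhoods.

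Finally, the smallness required of $q$ is locally uniform in $\beta$, and that of $\omega$ is locally uniform in $(\beta,q)$. We can therefore choose first $q(\beta)$ and then $\omega(\beta)$ continuously on $(0,\infty)$. This gives the curve in $\mathcal O$. $\blacksquare$

## Appendix. The attractor

Let $\varepsilon_1>0$, and let $\|u\|_b=\sup_{x_0}\|u\|_{L^2(x_0-1,x_0+1)}$ be the norm of $L^2_b$. Testing (1) with $e^{-|x-x_0|}\bar u$ gives
$$\|u(t)\|_b^2+\sup_{x_0}\int_t^{t+1}\!\!\int_{|x-x_0|<2}\big(|u_x|^2+|u|^6\big)\le C\big(1+e^{-t}\|u(0)\|_b^2\big). \tag{17}$$

Let $z$ be either $u_x$ or a difference $u-\tilde u$ of solutions. Then $|z_t-\gamma z_{xx}|\le g|z|$, with $g=C(1+|u|^4+|\tilde u|^4)$. Take a cutoff $\chi$ supported in $|x-x_0|<2$ and equal to $1$ on $|x-x_0|\le1$. Test with $\chi^2\bar z$, and use Hölder's inequality and $\|f\|_6^3\le C\|f\|_2^2\|f'\|_2$. This gives
$$\frac d{dt}\|\chi z\|_2^2\le C\Big(\int_{|x-x_0|<2}g^{3/2}\Big)\|\chi z\|_2^2+C\|z\|_b^2.$$
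By (17), the coefficient is integrable in time, uniformly in $x_0$. Apply Gronwall's inequality, take the supremum over $x_0$, and apply it again. For $z=u-\tilde u$ this proves uniqueness in the class (17). Applied to $(t-t_0)\|\chi u_x\|_2^2$ with $0<t-t_0\le1$, it bounds $u(t)$ in $H^1_b$ in terms of $t-t_0$ and $\|u(t_0)\|_b$.

These estimates give global existence for bounded data, and for data in $L^2_b$ by approximation. They also give an absorbing ball in $H^1_b$, which is compact in $C_{\rm loc}$. By compactness and uniqueness, the semigroup is $C_{\rm loc}$-continuous on this ball. Its $\omega$-limit set is therefore the global attractor, and it consists of the time slices of $\mathcal K$.
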